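\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\val}{val}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal Certificates for Probably Approximately Correct\\ Nash Equilibrium Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider convex games in which each agent minimizes its worst-case cost over randomly drawn scenarios, and we bound the probability that one further scenario destroys a Nash equilibrium. When the equilibrium is unique, we show that the binomial bound of convex scenario optimization holds and cannot be improved. No non-degeneracy, monotonicity or differentiability is needed, and the uncertain cost may differ between agents. The bound extends to the least-norm equilibrium of every monotone game. For games with $N\ge2$ agents, strategies in $\R^n$ and at most $K$ equilibria, we show that violation level $\eps$ and confidence $1-\beta$ require $\Theta((nN+\ln K+\ln(1/\beta))/\eps)$ scenarios. The upper bound covers all equilibria at once, and the lower bound applies to every selection rule. General convex games admit no \emph{a priori} certificate: already with two agents and scalar strategies, all equilibria can overfit. Finally, for an electric vehicle charging game with nonnegative prices, we confirm a conjectured compression bound that is independent of the number of vehicles.
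\end{abstract}

\section{Introduction}
\IEEEPARstart{N}{ash} equilibria (NE) are a standard solution concept for systems run by self-interested agents. When costs are uncertain and only data are available, each agent can protect itself against the worst of the observed scenarios. The resulting NE is random, and it is useful only if it is likely to survive a scenario that has not been observed.

Fele and Margellos \cite{FM} posed this question as one of probably approximately correct (PAC) learning. They considered $N$ agents with strategies in $\R^n$, smooth costs, a monotonicity condition, and an uncertain cost term common to all agents. They gave an \emph{a posteriori} certificate in terms of the size of a compression set, i.e., a subsample that reproduces the NE. They also gave an \emph{a priori} certificate, in which this size is replaced by $(n+1)N$. The latter assumes non-degeneracy, a condition on the unknown distribution which, as they point out, often fails in games. Paccagnan and Campi \cite[Cor.~2]{PC} treated agent-dependent uncertain costs under strong monotonicity and non-degeneracy. Certificates for sets of solutions under uncertain constraints appear in \cite{FMG,PFM24}.

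The benchmark for an \emph{a priori} certificate is the binomial tail
\begin{equation}\label{eq:B}
B_{M,d}(\eps)=\sum_{k=0}^{d-1}\binom Mk\eps^k(1-\eps)^{M-k}.
\end{equation}
It bounds the probability that the solution of a convex program with $d$ variables and $M$ scenarios has violation above $\eps$ \cite{CG08}. It also holds for stable, non-degenerate decision rules of compression size $d$ \cite{Cal10,Cal26a}. Without non-degeneracy, the general theory of stable rules \cite{CG23,GC25} leads to the larger bound $\min_{d\le m\le M}\binom Md\binom md^{-1}(1-\eps)^{M-m}$ of Berger \cite{Berger}. Some loss is unavoidable at that level of generality: Calafiore \cite{Cal26b} has shown that compression size $d$ does not imply \eqref{eq:B}. Moreover, stability means that an added scenario which is not violated leaves the decision unchanged. This can fail in a game with several NE, since such a scenario may create new equilibria.

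Our contributions are the following.

1) We prove the bound \eqref{eq:B}, with $d\le(n+1)N$, for every convex game with a unique NE and for the least-norm NE of every monotone game. Non-degeneracy is not assumed, and the uncertain costs may be agent-dependent. In the set-up of \cite{FM} we obtain $d\le nN+1$, and $d\le n+1$ for aggregative uncertainty. The bound is optimal, for every $M\ge d$ and $\eps$, both for unique NE and in the set-up of \cite{FM}.

2) For convex games with at most $K$ equilibria, we give \emph{a posteriori} and \emph{a priori} certificates that hold for all equilibria simultaneously. The price is an additive term of order $(\ln K)/\eps$ in the sample size.

3) We show that no selection rule avoids this term, and thereby determine the sample complexity up to universal constants. We also construct games in which, with high probability, \emph{every} NE has violation at least $1/2$. Hence the first result cannot be extended to all convex games.

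We use several known ideas. Generic perturbation of the constraints goes back to the heating argument of \cite{CG08}, and the reduction of dimension is the support rank of \cite{SFM}, applied to multi-agent problems in \cite{PFM22,PFM24}. Lemma~\ref{lem:count} is a form of the counting argument in \cite{Clarkson,GW}; see \cite{BG} for its link with interval partitions. The proof of Theorem~\ref{thm:all} uses Clarkson--Shor subsampling \cite{CS}. There are two new ingredients. The first is a way to remove degeneracy separately for each agent and each candidate equilibrium, without perturbing the game. For abstract problems, degeneracy cannot always be removed without increasing the dimension \cite{MS}. The second is the ternary construction of Section~\ref{sec:ternary}. As in \cite{FM}, we do not consider coupling constraints.

Section~\ref{sec:game} states the problem and the results. Section~\ref{sec:select} treats equilibrium selection. The certificates are proved in Section~\ref{sec:proofs} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:ev} discusses electric vehicle charging, and Section~\ref{sec:end} concludes.

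\section{Scenario based multi-agent game}\label{sec:game}
\subsection{Gaming set-up}
Write $[k]=\{1,\dots,k\}$. Agent $i\in[N]$ chooses $x_i\in\X_i\subset\R^n$, and $x=(x_i,x_{-i})\in\X=\prod_i\X_i$. Let $\theta_1,\dots,\theta_M$ be independent samples from an unknown distribution $\PP$ on a measurable space $\Theta$. Given this multisample, agent $i$ minimizes
\[
J_i(x)=f_i(x)+\max_{m\in[M]}g_i(x,\theta_m)
\]
over $x_i$. We denote the set of NE by $\Omega$. A sample is \emph{active} at $x$ if it attains this maximum for some $i$.

\begin{assum}[Convex game]\label{as:cvx}
Each $\X_i$ is nonempty, compact and convex. The functions $f_i$ and $g_i(\cdot,\theta)$ are continuous, $g_i(x,\cdot)$ is measurable, and $f_i(\cdot,x_{-i})+g_i(\cdot,x_{-i},\theta)$ is convex.
\end{assum}

Under this assumption $\Omega\ne\emptyset$ \cite{Rosen}. Let $\partial_iJ_i(x)$ be the subdifferential at $x_i$ of $J_i(\cdot,x_{-i})$, extended by $+\infty$ outside $\X_i$. We call the game \emph{monotone} if $x\mapsto\prod_i\partial_iJ_i(x)$ is a monotone operator for every multisample of every size. The set-up of \cite{FM} is covered by the next assumption.

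\begin{assum}[Common uncertain cost]\label{as:fm}
Assumption~\ref{as:cvx} holds, and:
(i) $g_i=g$ for all $i$, and $f_i$, $g(\cdot,\theta)$ are twice differentiable near $\X$;
(ii) with $F=(\nabla_{x_i}f_i)_i$, there are $\chi^f,\chi^g\in\R$ such that $x\mapsto F(x)-\chi^fx$ and all maps $x\mapsto\nabla_xg(x,\theta)-\chi^gx$ are monotone on $\X$;
(iii) $\chi^f+\chi^g\ge0$.
\end{assum}

In this case $x\in\X$ is a \emph{variational equilibrium} if there is a probability vector $y\in\R^M$, supported on the samples active at $x$, such that
\begin{equation}\label{eq:VI}
(u-x)^\top\Big(F(x)+\sum_{m}y_m\nabla_xg(x,\theta_m)\Big)\ge0\qquad\forall u\in\X .
\end{equation}
These are the equilibria computed in \cite{FM}. Varying one block of $u$ at a time shows that they are NE.

Let $r_i\le n$ be an integer such that, for some matrix $R_i$, the function $g_i$ depends on $x_i$ only through $R_ix_i$, and $R_i\X_i$ has affine dimension at most $r_i$. Under Assumption~\ref{as:fm}, let likewise $r\le nN$ be such that $g$ depends on $x$ only through $Rx$, and $R\X$ has affine dimension at most $r$. The values $r_i=n$ and $r=nN$ are always admissible. If $g$ depends only on $\sum_ix_i$, one can take $r=n$.

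\subsection{Problem statement}
Let $\Omega^+(\theta)$ be the set of NE after a scenario $\theta$ is added to the multisample. For $x\in\Omega$, set
\[
V(x)=\PP\{\theta: x\notin\Omega^+(\theta)\},\qquad
V_c(x)=\PP\Big\{\theta: g_i(x,\theta)>\max_{m}g_i(x,\theta_m)\text{ for some }i\Big\}.
\]
We say that a scenario in the second event \emph{exceeds} the multisample at $x$. Any other scenario leaves each $J_i(x)$ unchanged and can only raise the cost of a deviation. Therefore
\[
V(x)\le V_c(x)\qquad\forall x\in\Omega .
\]
We prove upper bounds for $V_c$ and lower bounds for $V$, so every result applies to both. A \emph{selection rule} is a possibly randomized map from multisamples to points of $\Omega$. It may depend on the game but not on $\PP$. As usual in the scenario literature, all rules and events are taken to be measurable.

\subsection{Main results}
We first specify the equilibrium used in monotone games.

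\begin{prop}\label{prop:sel}
A monotone convex game has exactly one NE of least Euclidean norm. Under Assumption~\ref{as:fm} there is exactly one variational equilibrium of least Euclidean norm.
\end{prop}

\subsubsection{\emph{A priori} certificate}
\begin{thm}\label{thm:main}
Consider any of the following cases.
\begin{enumerate}
\item[(a)] The game is convex and, for every sample size, its NE $x^*$ is almost surely unique; $d=\sum_i(r_i+1)$.
\item[(b)] The game is convex and monotone, and $x^*$ is its least-norm NE; $d=\sum_i(r_i+1)$.
\item[(c)] Assumption~\ref{as:fm} holds, and $x^*$ is the least-norm variational equilibrium; $d=r+1$.
\end{enumerate}
Then, for all $M\ge d$ and $\eps\in(0,1)$,
\begin{equation}\label{eq:main}
\PP^M\{V_c(x^*)>\eps\}\le B_{M,d}(\eps).
\end{equation}
\end{thm}

\begin{prop}[Optimality]\label{prop:tight}
Fix $n,N\ge1$ and $\eps\in(0,1)$. For every $M\ge d$, the supremum of $\PP^M\{V(x^*)>\eps\}$ over games and distributions equals $B_{M,d}(\eps)$ in each of these classes:
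(i) convex games with a unique NE for every multisample, where $d=(n+1)N$;
(ii) games as in case (c) with a given $r\in[nN]$, where $d=r+1$.
\end{prop}

Case (c) minimizes $\|x\|$ over the solutions of \eqref{eq:VI}, whereas \cite{FM} minimizes $\|(x,y)\|$. The two rules agree when the variational equilibrium is unique, for instance when $\chi^f+\chi^g>0$. In general the change is necessary.

\begin{prop}\label{prop:tie}
For all $M\ge1$ and $\delta>0$ there are a two-agent game satisfying Assumption~\ref{as:fm} and a distribution such that, for every multisample of size $M$, the solution of \eqref{eq:VI} minimizing $\|(x,y)\|$ has $V(x)\ge1-\delta$.
\end{prop}

\subsubsection{Certificates for all equilibria}
For $x\in\Omega$, let $\kappa(x)$ be the least size of a nonempty subsample for which $x$ is still an equilibrium and all costs $J_i(x)$ are unchanged. Let $\alpha(x)$ be the number of samples active at $x$. Given $\beta\in(0,1)$ and $K\ge1$, put $\eps_K(M)=1$. For $1\le k<M$, let $\eps_K(k)$ be the unique solution in $(0,1)$ of
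\begin{equation}\label{eq:eps}
\sum_{m=k}^{M-1}\frac{\binom mk}{\binom Mk}(1-\eps)^{m-M}=\frac{KM}{\beta}.
\end{equation}
This is the function of \cite{CG23}, with $\beta/K$ in place of $\beta$.

\begin{thm}\label{thm:all}
Consider a convex game that almost surely has at most $K$ NE for each sample size up to $M$. Let $d=\sum_i(r_i+1)$. Then $\kappa(x)\le\min\{\alpha(x),d\}$ for $x\in\Omega$, and
\begin{equation}\label{eq:post}
\PP^M\{V_c(x)\le\eps_K(\kappa(x))\ \ \forall x\in\Omega\}\ge1-\beta .
\end{equation}
Moreover, for $\eps\in(0,1)$,
\begin{equation}\label{eq:size}
M\ge\frac{e}{e-1}\,\frac{d+\ln(K/\beta)}{\eps}
\quad\Longrightarrow\quad
\PP^M\{V_c(x)\le\eps\ \ \forall x\in\Omega\}\ge1-\beta .
\end{equation}
\end{thm}

For monotone games we obtain an \emph{a posteriori} certificate that is read directly from the solution. The corresponding shortcut in \cite{FM}, which counts positive multipliers, requires a unique NE or a unique aggregate.

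\begin{cor}\label{cor:post}
In cases (b) and (c) of Theorem~\ref{thm:main}, $V_c(x^*)\le\eps_1(\min\{\alpha(x^*),d\})$ with probability at least $1-\beta$.
\end{cor}

\subsubsection{Limits of equilibrium learning}
One might hope that every convex game has \emph{some} equilibrium obeying a bound like \eqref{eq:main}. This is false, even if the choice may depend on $\PP$.

\begin{thm}\label{thm:lower}
For every integer $\ell\ge1$ there are convex games $\mathcal G_A$ and $\mathcal G_B$, with two agents, scalar strategies, $C^\infty$ costs and finite $\Theta$, as follows. The game $\mathcal G_A$ has at most $12^\ell$ NE for every multisample, and its pseudo-gradient is monotone for each single scenario. The game $\mathcal G_B$ satisfies parts (i) and (ii) of Assumption~\ref{as:fm}. In both games:
\begin{enumerate}
\item[(i)] There is a distribution such that, for every $M$,
\[
\PP^M\{V(x)\ge1/2\ \ \forall x\in\Omega\}\ge1-M^2/(4\ell).
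\]
\item[(ii)] If $0<\eps\le1/4$ and $M\le\ell/(32\eps)$, then for every selection rule there is a distribution under which the selected NE has $V>\eps$ with probability at least $3/8$.
\end{enumerate}
\end{thm}

Thus condition (iii) of Assumption~\ref{as:fm} cannot be dropped from case (c). Likewise, monotonicity for each single scenario is not enough in case (b).

Consider the convex games with $N$ agents in $\R^n$ that have at most $K$ NE for every multisample. Let $M^*$ be the least positive integer such that, for all $M\ge M^*$, each of these games has a selection rule which achieves $V\le\eps$ with probability at least $1-\beta$ under every $\PP$.

\begin{cor}\label{cor:sc}
For $N\ge2$, $n,K\ge1$ and $\eps,\beta\in(0,1/4]$, with universal constants,
\[
M^*=\Theta\Big(\frac{nN+\ln K+\ln(1/\beta)}{\eps}\Big).
\]
\end{cor}

\section{Equilibrium selection}\label{sec:select}
\subsection{A common fixed-point form}
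We treat NE and variational equilibria together. Split $x$ into blocks $x_b\in\Y_b$, and consider functions
\[
\phi_b(u,x,\theta)=h_b(u,x)+g_b(u,x_{-b},\theta)
\]
that are continuous in $(u,x)$ and convex in $u\in\Y_b$. Call $x$ an \emph{equilibrium} for a nonempty finite set $S$ of sample indices if
\begin{equation}\label{eq:fix}
x_b\in\argmin_{u\in\Y_b}\ \max_{m\in S}\phi_b(u,x,\theta_m)\qquad\text{for all }b.
\end{equation}
For NE, the blocks are the agents and $h_i(u,x)=f_i(u,x_{-i})$. For variational equilibria there is one block, with set $\X$, uncertain term $g$, rank $r$, and
\[
h(u,x)=F(x)^\top(u-x)+\tfrac12|\chi^g|\,\|u-x\|^2 .
\]
Then $\phi$ is convex in $u$, and \eqref{eq:VI} is the optimality condition for \eqref{eq:fix}. In both cases $d=\sum_b(r_b+1)$.

Let $\mathcal T(x)$ be the product over $b$ of the subdifferentials at $u=x_b$ of the objectives in \eqref{eq:fix}, extended by $+\infty$ outside $\Y_b$. The equilibria are the zeros of $\mathcal T$. In case (b), $\mathcal T$ is monotone by hypothesis. In case (c),
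\[
\mathcal T(x)=\big(F(x)+\chi^gx\big)+\partial\Big[\max_{m\in S}\big(g(\cdot,\theta_m)-\tfrac{\chi^g}{2}\|\cdot\|^2\big)+\iota_\X\Big](x),
\]
where $\iota_\X$ is zero on $\X$ and $+\infty$ elsewhere. The bracketed function is convex. Hence $\mathcal T$ is monotone, and strongly so if $\chi^f+\chi^g>0$.

\subsection{Regularization}
For $\eta>0$, add $\frac\eta2\|u\|^2$ to each $h_b$. This gives another problem of the form \eqref{eq:fix}, with the same $g_b$ and the same $d$. The next lemma contains Proposition~\ref{prop:sel}. Its first part is the classical Tikhonov argument \cite[Ch.~12]{FP}.

\begin{lem}\label{lem:tik}
In cases (b) and (c), fix a multisample. The regularized problem has a unique equilibrium $x^\eta$. As $\eta\downarrow0$, it converges to the unique least-norm equilibrium $x^*$ of the original problem. Moreover, $V_c(x^*)\le\liminf_{\eta\downarrow0}V_c(x^\eta)$, and $\alpha(x^\eta)\le\alpha(x^*)$ for small $\eta$.
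\end{lem}
\begin{proof}
The regularized minimizers in \eqref{eq:fix} are unique and continuous in $x$, so Brouwer's theorem gives an equilibrium. Equilibria are characterized by $-\eta x\in\mathcal T(x)$, and monotonicity gives uniqueness.

For any zero $\bar x$ of $\mathcal T$, monotonicity also gives $\|x^\eta\|^2\le\bar x^\top x^\eta$. A cluster point $\hat x$ of $x^\eta$ satisfies \eqref{eq:fix} by continuity. It also satisfies $\|\hat x\|^2\le\bar x^\top\hat x$, whence $\|\bar x\|^2\ge\|\hat x\|^2+\|\bar x-\hat x\|^2$. So $\hat x$ is the unique least-norm equilibrium, and compactness gives convergence.

Finally, strict inequalities between the continuous functions $g_b(\cdot,\theta)$ persist near $x^*$. A sample inactive at $x^*$ is therefore eventually inactive at $x^\eta$. A scenario that exceeds the multisample at $x^*$ eventually does so at $x^\eta$, and Fatou's lemma gives the claim about $V_c$.
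\end{proof}

\section{Proofs of \emph{a priori} and \emph{a posteriori} certificates}\label{sec:proofs}
\subsection{Interval partitions}
For finite sets $T\subseteq W$, the \emph{interval} $[T,W]$ is the family $\{S:T\subseteq S\subseteq W\}$. We call $T$ its bottom and $W$ its top.

\begin{lem}\label{lem:part}
Let $\Y$ be nonempty, compact and convex, and let $R\Y$ have affine dimension at most $r$. Let $I$ be finite. Suppose the functions $\psi_m(u)=h(u)+k_m(Ru)$, $m\in I$, are continuous and convex on $\Y$. For $\emptyset\ne S\subseteq I$, put $\val(S)=\min_{u\in\Y}\max_{m\in S}\psi_m(u)$.
\begin{enumerate}
\item[(i)] Each $S$ has a nonempty subset $T$ with $|T|\le r+1$ and $\val(T)=\val(S)$.
\item[(ii)] For each $\gamma\in\R$, the family $\{S\ne\emptyset:\val(S)\ge\gamma\}$ is a disjoint union of intervals whose bottoms have at most $r+1$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
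(i) The sets $D_m=R\{u\in\Y:\psi_m(u)<\val(S)\}$, $m\in S$, are convex. Suppose they share a point. Then there are points $u_m$ with a common image under $R$ and $\psi_m(u_m)<\val(S)$. Let $\bar u$ be one of them with the least value of $h$. Then $\psi_m(\bar u)\le\psi_m(u_m)<\val(S)$ for all $m\in S$, which is impossible. By Helly's theorem, some subfamily indexed by $T$ with $|T|\le r+1$ has empty intersection. This gives $\val(T)\ge\val(S)$, and the reverse inequality is clear.

(ii) Choose $\delta>0$ such that $\val(S)<\gamma$ implies $\val(S)+2\delta<\gamma$. Replace $\psi_m$ by $\psi_m+\eta\|u\|^2+\xi_m$, where $\eta>0$, $\eta\max_\Y\|u\|^2\le\delta$, and $\xi\in(0,\delta)^I$. This preserves the form of the functions and the family in (ii). From now on we use the modified functions, so each $S$ has a unique minimizer $u_S$. If $m\notin T$, then $(u_T,\val(T))$ does not depend on $\xi_m$. By Fubini's theorem we can therefore choose $\xi$ so that
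\begin{equation}\label{eq:gen}
\psi_m(u_T)\ne\val(T)\qquad\text{whenever }T\ne\emptyset,\ m\notin T .
\end{equation}

Let $\tau(S)=\{m\in S:\psi_m(u_S)=\val(S)\}$. The subset given by (i) has minimizer $u_S$, so by \eqref{eq:gen} it contains $\tau(S)$. Hence $|\tau(S)|\le r+1$. Also, $u_S$ is a local, and thus global, minimizer for $\tau(S)$. So $S$ and $\tau(S)$ have the same minimizer and value.

Let $T$ be a value of $\tau$, and put $W=\{m\in I:\psi_m(u_T)\le\val(T)\}$. We have just seen that $\tau(S)=T$ implies $S\in[T,W]$. Conversely, $S\in[T,W]$ implies $\val(S)=\val(T)$ and $u_S=u_T$, and then $\tau(S)=T$ by \eqref{eq:gen}. The fibres of $\tau$ are thus intervals on which $\val$ is constant. Those with $\val\ge\gamma$ give the partition.
\end{proof}

\begin{lem}\label{lem:count}
Let $1\le d\le M\le L$. Suppose that disjoint intervals of subsets of $[L]$, with bottoms of size at most $d$, cover all subsets of size at least $d$. Let $S$ be a uniformly random $M$-subset of $[L]$, let $W(S)$ be the top of its interval, and let $Z_L$ be its $d$-th smallest element. Then, for every $t$,
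\[
\Pr\{L-|W(S)|>t\}\le\Pr\{Z_L-d>t\},
\]
with equality if all bottoms have size $d$. For $t=\eps L$, the right side tends to $B_{M,d}(\eps)$ as $L\to\infty$.
\end{lem}
\begin{proof}
Suppose first that all bottoms have size $d$. Let $\mu_j$ be the number of intervals with top of size $L-j$. Counting the subsets of size $m$ gives
\[
\sum_{j=0}^{L-m}\mu_j\binom{L-j-d}{m-d}=\binom Lm,\qquad m=L,L-1,\dots,d .
\]
This triangular system determines the $\mu_j$. Hence $\Pr\{L-|W(S)|=j\}=\mu_j\binom{L-j-d}{M-d}/\binom LM$, for $0\le j\le L-M$, is the same for all such partitions.

An interval $[T,W]$ with $|T|<d$ can be refined. Group its members $S$ of size at least $d$ according to the set $E$ of the $d-|T|$ smallest elements of $S\setminus T$. Each group is the interval
\[
[\,T\cup E,\ T\cup E\cup\{m\in W:m>\max E\}\,].
\]
Refinement only shrinks tops, and it produces bottoms of size $d$. Refining the single interval $[\emptyset,[L]]$ gives $L-|W(S)|=Z_L-d$, which identifies the common law. Finally, $Z_L-d>\eps L$ means that fewer than $d$ elements of $S$ are at most $\eps L+d$. Their number is hypergeometric and converges in law to a binomial variable with parameters $M$ and $\eps$.
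\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix scenarios $\theta_1,\dots,\theta_L$. The \emph{levels} of an equilibrium $x$ for $S\subseteq[L]$ are $\gamma_b=\max_{m\in S}\phi_b(x_b,x,\theta_m)$. For any pair $z=(x,\gamma)$, define
\[
W_z=\{m\in[L]:\phi_b(x_b,x,\theta_m)\le\gamma_b\ \ \forall b\},\qquad
\val_{b,x}(S)=\min_{u\in\Y_b}\max_{m\in S}\phi_b(u,x,\theta_m).
\]
Then
\begin{equation}\label{eq:char}
x\text{ is an equilibrium for $S$ with levels }\gamma
\iff S\subseteq W_z\ \text{ and }\ \val_{b,x}(S)\ge\gamma_b\ \ \forall b .
\end{equation}
The forward implication is immediate. For the converse, the right side gives $\gamma_b\le\val_{b,x}(S)\le\max_{m\in S}\phi_b(x_b,x,\theta_m)\le\gamma_b$.

\emph{Step 1: a partition.} Consider any problem of the form \eqref{eq:fix}, and suppose that each nonempty $S\subseteq[L]$ has a unique equilibrium. Classify the sets $S$ by their equilibrium and its levels. By uniqueness and \eqref{eq:char}, the classes are disjoint, and the class of $z$ is
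\[
\bigcap_b\ \{S:\emptyset\ne S\subseteq W_z,\ \val_{b,x}(S)\ge\gamma_b\}.
\]
Within one class $x$ is fixed. Thus Lemma~\ref{lem:part}(ii), with $I=W_z$ and $\psi_m=\phi_b(\cdot,x,\theta_m)$, partitions the $b$-th family into intervals $[T_b,W_b]$ with $|T_b|\le r_b+1$. An intersection $\bigcap_b[T_b,W_b]$ is either empty or equal to $[\bigcup_bT_b,\bigcap_bW_b]$. So the class of $z$ is a disjoint union of intervals with bottoms of size at most $d$ and tops inside $W_z$. Taken over all classes, these intervals satisfy the hypothesis of Lemma~\ref{lem:count}.

Let $\nu_L(S)$ be the number of $m\in[L]$ such that $\theta_m$ exceeds $S$ at its equilibrium. These are the indices outside $W_z$, so $\nu_L(S)\le L-|W(S)|$.

\emph{Step 2: unique equilibria.} Suppose that the equilibrium is almost surely unique for every sample size, and draw an infinite independent sequence of scenarios. Almost surely, Step 1 applies for every $L$. By exchangeability, $\nu_L([M])$ has the same law as $\nu_L(S)$ for an independent uniform $M$-subset $S$. Applying Lemma~\ref{lem:count} to each realization of the scenarios gives
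\[
\Pr\{\nu_L([M])>\eps L\}\le\Pr\{Z_L-d>\eps L\}.
\]
By the strong law of large numbers, conditionally on $\theta_1,\dots,\theta_M$, we have $\nu_L([M])/L\to V_c(x^*)$ almost surely. Fatou's lemma now yields \eqref{eq:main}. This proves case (a).

\emph{Step 3: monotone problems.} In cases (b) and (c), Step 2 applies to each regularized problem. By Lemma~\ref{lem:tik} and Fatou's lemma,
\[
\PP^M\{V_c(x^*)>\eps\}\le\liminf_{j\to\infty}\PP^M\{V_c(x^{1/j})>\eps\}\le B_{M,d}(\eps).
\]
This completes the proof.\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:all} and Corollary~\ref{cor:post}}
The argument applies to any problem of the form \eqref{eq:fix}. Let $x$ be an equilibrium for $[M]$. Apply Lemma~\ref{lem:part}(i) to each block and take the union of the resulting subsets. By \eqref{eq:char}, this gives $\kappa(x)\le d$. After deleting the inactive samples, each $x_b$ is still a local, hence global, minimizer. So $\kappa(x)\le\alpha(x)$.

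For $m\in[M]$, with the convention $0\cdot\infty=0$, let
\[
Y_m=\max_x\ \frac{\binom m{\kappa(x)}}{\binom M{\kappa(x)}}\,(1-V_c(x))^{m-M},
\]
where $x$ ranges over the equilibria for $[M]$. We claim that $\mathbb E Y_m\le K$. For an $m$-subset $I\subseteq[M]$, let $V_c^I$ denote $V_c$ computed from the samples in $I$, and put
\[
U_I=\sum_{x\text{ equilibrium for }I}\mathbf 1\{\text{no }\theta_j,\ j\in[M]\setminus I,\text{ exceeds $I$ at }x\}\,(1-V^I_c(x))^{m-M}.
\]
Given the samples in $I$, each term has expectation at most one. So $\mathbb EU_I\le K$. Now let $x$ attain $Y_m$, and let $T$ be a subsample attaining $\kappa(x)$. By \eqref{eq:char}, $x$ is an equilibrium with the same levels for every $I\supseteq T$. It therefore contributes $(1-V_c(x))^{m-M}$ to each such $U_I$. These sets form a fraction $\binom m{\kappa(x)}/\binom M{\kappa(x)}$ of all $m$-subsets. Hence $Y_m$ is at most the average of the $U_I$, which proves the claim.

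If some equilibrium has $V_c(x)>\eps_K(\kappa(x))$, then $\sum_{m=1}^{M-1}Y_m\ge KM/\beta$ by \eqref{eq:eps}. Markov's inequality gives \eqref{eq:post}.

Next let $M\ge d$, and let $p$ be the probability that some equilibrium has $V_c>\eps$. The ratio $\binom mk/\binom Mk$ is nonincreasing in $k$, so the claim gives
\[
p\,\binom md\Big/\binom Md\le K(1-\eps)^{M-m},\qquad0\le m\le M .
\]
Average this over a binomial $m$ with parameters $M$ and $1/e$. We obtain $pe^{-d}\le K(1-(1-1/e)\eps)^M$, and \eqref{eq:size} follows.

For the corollary, put $k=\min\{\alpha(x^*),d\}$. By Lemma~\ref{lem:tik}, $\kappa(x^\eta)\le k$ for small $\eta$. The function $\eps_1$ is nondecreasing, by the monotonicity of the ratio above. Hence $V_c(x^*)>\eps_1(k)$ implies $V_c(x^\eta)>\eps_1(\kappa(x^\eta))$ for all small $\eta$. Apply \eqref{eq:post} with $K=1$ to the regularized problems, and use Fatou's lemma.\hfill$\blacksquare$

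\section{Proofs of the lower bounds}\label{sec:lower}
\subsection{Proof of Proposition~\ref{prop:tight}}
We build on minimax regression, which is known to attain \eqref{eq:B} for a single decision maker \cite{GCC}. For $u\in\R^n$, let $p_u(\theta)=\theta^n+\sum_{k=1}^nu_k\theta^{k-1}$. We use Chebyshev's alternation theorem \cite[Ch.~3]{Cheney}. For a finite $S\subset[0,1]$ with $|S|\ge n+1$, it states that $\max_S|p_u|$ has a unique minimizer $u(S)$, characterized by the existence of $n+1$ points of $S$ where this maximum is attained with alternating signs. In particular, $p_{u(S)}$ has $n$ roots in $[0,1]$. So $u(S)$ is interior to $\mathcal U=[-2^n,2^n]^n$.

Choose $\Theta\subset[0,1]$ with $L\ge M$ points such that, for every $(n+1)$-subset $T\subseteq\Theta$,
\begin{equation}\label{eq:cheb}
|p_{u(T)}(\theta)|\ne|p_{u(T)}(\theta')|\qquad\forall\,\theta\in\Theta\setminus T,\ \theta'\in\Theta\setminus\{\theta\}.
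\end{equation}
Independent uniform points have this property almost surely. Then, for $S\subseteq\Theta$ with $|S|\ge n+1$, the maximum of $|p_{u(S)}|$ on $S$ is attained on a set $\tau(S)$ of exactly $n+1$ points. We have $\tau(S)=T$ if and only if $S\in[T,W_T]$, where $W_T=\{\theta\in\Theta:|p_{u(T)}(\theta)|\le\max_T|p_{u(T)}|\}$. Property \eqref{eq:cheb} also makes $T\mapsto u(T)$ injective on $(n+1)$-subsets.

(i) By injectivity, there are continuous $\rho_\theta:\mathcal U\to[0,1]$ with $\rho_\theta(u(T))=0$ for $\theta\in T$ and $\rho_\theta(u(T))=1$ for $\theta\notin T$. Set
\[
\X_i=\mathcal U,\qquad f_i(x)=\eta\|x_i\|^2,\qquad g_i(x,\theta)=p_{x_i}(\theta)^2\prod_{j<i}\rho_\theta(x_j).
\]
For $\eta=0$ and $|S|\ge d$, the unique NE is $x_i=u(T_i)$, where $T_i=\tau(S\setminus\bigcup_{j<i}T_j)$. The sets $S$ with a given sequence $(T_i)$ form the interval with bottom $\bigcup_iT_i$, of size $d$, and top $W(S)=\bigcap_i(W_{T_i}\cup\bigcup_{j<i}T_j)$. Adding $\theta\notin W(S)$ changes $(T_i)$, and hence the NE.

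For $\eta>0$ the NE is unique for every multisample, because the agents solve strictly convex problems in succession. For $|S|\ge d$ it converges to the NE above as $\eta\downarrow0$, by compactness and continuity. There are finitely many $S$. So, for one sufficiently small $\eta>0$, adding any $\theta\notin W(S)$ still changes the NE.

(ii) Use polynomials of degree $r$. Let $\X=[-2^r,2^r]^{nN}$, $f_i=0$ and $g(x,\theta)=p_u(\theta)^2$, where $u$ consists of the first $r$ coordinates of $x$. Variational equilibria are the minimizers of $\max_{\theta\in S}g(\cdot,\theta)$, so $x^*=(u(S),0)$ for $|S|\ge d$. Put $W(S)=W_{\tau(S)}$. After adding $\theta\notin W(S)$, the first agent's cost near $x^*$ is $p_u(\theta)^2$. Its derivative in $u_1$ is nonzero and $x^*$ is interior, so $x^*$ is no longer an NE.

In both cases, let $\PP$ be uniform on $\Theta$. With probability tending to one as $L\to\infty$, the samples are distinct. Conditionally on this, they form a uniform $M$-subset $S$, and $V(x^*)\ge(L-|W(S)|)/L$. The equality case of Lemma~\ref{lem:count} shows that the supremum is at least $B_{M,d}(\eps)$. Theorem~\ref{thm:main} gives the reverse inequality.\hfill$\blacksquare$

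\subsection{Proof of Theorem~\ref{thm:lower}}\label{sec:ternary}
Each scenario will carry a sign and a positive function of one variable. Equilibria will lie where the upper envelopes of the two signs are comparable. We arrange that many further scenarios upset this balance at every such point.

Let $Q=3^\ell$ and $\Theta=\{0,\dots,\ell\}\times\{+1,-1\}$. The scenario $(k,c)$ has \emph{scale} $k$ and \emph{sign} $c$. For $k\ge1$, its \emph{caps} are the segments
\[
[(q-1)3^{k-1},(q+1)3^{k-1}]\subseteq[0,Q],\qquad q\in\mathbb Z,\quad 3\nmid q,\quad(-1)^q=-c .
\]
Scenarios of scale zero have no caps. At integers $j\in[0,Q]$, define
\[
\varphi_{k,c}(j)=\begin{cases}
4^{2k+(1+c)/2}&\text{if $j$ is interior to a cap of $(k,c)$},\\
1&\text{otherwise, if }(-1)^j=c,\\
1/4&\text{otherwise}.
\end{cases}
\]
On each \emph{cell} $[j,j+1]$, put $\varphi_\theta(j+a)=(1-\lambda(a))\varphi_\theta(j)+\lambda(a)\varphi_\theta(j+1)$. Here $\lambda$ is a smooth increasing bijection of $[0,1]$ whose derivatives all vanish at both ends.

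A scenario \emph{covers} a cell if one of its caps contains that cell. Given $S\subseteq\Theta$, a sign $c$ \emph{dominates} at $t$ if some $\theta\in S$ of sign $c$ has $\varphi_\theta(t)\ge4\varphi_{\theta'}(t)$ for all $\theta'\in S$ of sign $-c$.

\begin{lem}\label{lem:caps}
Let $C$ be a cell.
(i) For each $k\in[\ell]$, some scenario of scale $k$ covers $C$.
(ii) If $(k,c)\in S$ covers $C$, and every other scenario of $S$ covering $C$ has smaller scale, then $c$ dominates throughout $C$.
\end{lem}
\begin{proof}
(i) We have $C\subseteq[q3^{k-1},(q+1)3^{k-1}]$ for some $0\le q<3^{\ell-k+1}$. One of $q,q+1$ is not divisible by $3$, and it determines a cap containing $C$.

(ii) Fix a cap of $(k,c)$ containing $C$, and let $(k',-c)\in S$. It suffices to check $\varphi_{k,c}(j)\ge4\varphi_{k',-c}(j)$ at each endpoint $j$ of $C$. If $j$ is interior to a cap of $(k',-c)$, then that cap contains $C$, so $k'<k$.

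Suppose $j$ is interior to the fixed cap. Then $\varphi_{k,c}(j)\ge4^{2k}$ and $\varphi_{k',-c}(j)\le4^{2k-1}$. Otherwise $j$ is an endpoint of the fixed cap. Then $(-1)^j=c$, so $\varphi_{k,c}(j)\ge1$, and $3^{k-1}$ divides $j$. A cap of scale $k'<k$ has no multiple of $3^{k'}$ in its interior. Hence $\varphi_{k',-c}(j)=1/4$.
\end{proof}

Agent 1 chooses $t\in[0,Q]$ and agent 2 chooses $s\in[-1,1]$. For $\theta=(k,c)$, set
\begin{align*}
\mathcal G_A:&\quad f_1=-ts,\quad f_2=ts,\quad g_1=0,\quad g_2=\varphi_\theta(t)-2Qcs;\\
\mathcal G_B:&\quad f_1=-ts,\quad f_2=0,\quad g_1=g_2=\frac{t^2}{4Q}+\delta\varphi_\theta(t)(2-cs).
\end{align*}
Choose $\delta>0$ so that $3\delta|\varphi_\theta'|\le1/4$ and $3\delta|\varphi_\theta''|\le1/(2Q)$ for all $\theta$. Both games are then convex. For a single scenario, the pseudo-gradient of $\mathcal G_A$ is $(-s,t-2Qc)$, which is monotone. For $\mathcal G_B$, constants $\chi^f,\chi^g$ exist by smoothness and compactness.

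\begin{lem}\label{lem:ne}
In either game, if all scenarios of $S$ are positive, the only NE is $(Q,1)$. If all are negative, the only NE is $(0,-1)$. If $S$ contains both signs and $(t,s)$ is an NE, then no sign dominates at $t$. The game $\mathcal G_A$ has at most $12^\ell$ NE.
\end{lem}
\begin{proof}
Under a scenario of sign $c$, the cost of agent 2 is affine in $s$, with slope of sign $-c$. The unique best response of agent 1 is $t=Q$ to $s=1$, and $t=0$ to $s=-1$. In $\mathcal G_B$ this holds because $|\partial_tg_1|\le3/4$.

Suppose that only positive scenarios attain the maximum in $J_2$ at an NE. Then $s=1$, and so $t=Q$. At $Q$, positive scenarios have $\varphi=1/4$ and negative ones have $\varphi=1$. Every negative scenario thus gives a strictly larger $g_2$ at $(Q,1)$, so $S$ contains none. The other sign is symmetric, with $(0,-1)$ in place of $(Q,1)$. This proves the first two claims. It also shows that, if $S$ contains both signs, then both attain the maximum in $J_2$ at every NE.

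In that case let $H_+(t)$ and $H_-(t)$ be the largest values of $\varphi_\theta(t)$ over the positive and the negative scenarios of $S$. In $\mathcal G_B$ we get $H_+(t)(2-s)=H_-(t)(2+s)$, so their ratio lies in $[1/3,3]$. In $\mathcal G_A$ we get $H_+(t)-H_-(t)=4Qs$. There $s>0$ forces $t=Q$, where the left side is negative, and $s<0$ forces $t=0$, where it is positive. So $s=0$ and $H_+(t)=H_-(t)$. In neither game does a sign dominate.

Two functions $\varphi_\theta$ of opposite signs differ at every integer. On a cell their difference is affine in $\lambda$, so they meet at most once there. Thus $\mathcal G_A$ has at most $(\ell+1)^23^\ell\le12^\ell$ NE.
\end{proof}

Call $S$ \emph{unpaired} if it contains at most one scenario of each scale $k\ge1$.

\begin{lem}\label{lem:kill}
Let $S\neq\emptyset$ be unpaired, and let $x$ be any NE for $S$. For each $k\in[\ell]$ there is a sign $c_k$ such that $x$ is not an NE for $S\cup\{(k,c_k)\}$.
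\end{lem}
\begin{proof}
If $S$ has only one sign, take the opposite one. It dominates at the endpoint where $x$ lies, so Lemma~\ref{lem:ne} applies.

Otherwise let $x=(t,s)$, and let $C$ be a cell containing $t$. No scenario of $S$ covers $C$. Indeed, the covering scenario of largest scale would be unique, and its sign would dominate by Lemma~\ref{lem:caps}(ii), contrary to Lemma~\ref{lem:ne}. Choose $(k,c_k)$ covering $C$. It is the only scenario of the enlarged set that does so. Hence $c_k$ dominates at $t$, and $x$ is not an NE.
\end{proof}

For part (i) of the theorem, let $\PP$ be uniform on the $2\ell$ scenarios of positive scale. The multisample is unpaired with probability at least $1-\binom M2/(2\ell)$. On this event, Lemma~\ref{lem:kill} gives $V(x)\ge1/2$ for all $x\in\Omega$.

For part (ii) we use the averaging argument of \cite{EHKV}. Draw $\omega\in\{\pm1\}^\ell$ uniformly. Let $\PP_\omega$ put mass $4\eps/\ell$ on each $(k,\omega_k)$ and the remaining mass on $(0,+1)$. The multisample is then unpaired. The expected number of samples of positive scale is $4\eps M\le\ell/8$. So, with probability at least $3/4$, more than $\ell/2$ of the scales in $[\ell]$ are unobserved.

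Condition on such a multisample and on the selected NE, and fix the signs $c_k$ of Lemma~\ref{lem:kill}. The unobserved $\omega_k$ are still independent and uniform. With probability at least $1/2$, at least half of them equal $c_k$, and then $V>(\ell/4)(4\eps/\ell)=\eps$. The failure probability, averaged over $\omega$, is at least $3/8$. It is therefore at least $3/8$ for some $\omega$.\hfill$\blacksquare$

\begin{rem}
If smoothness is not required, $1/2$ in part (i) can be replaced by $1-1/q$ for any integer $q\ge2$. Form $G$ groups of $q$ new scenarios. Assign a separate scale $k$ to each pair within a group, giving $(k,+1)$ to one member and $(k,-1)$ to the other. Give $(0,\pm1)$ to all. Let the uncertain cost of a new scenario be the maximum of those it received, and let $\PP$ be uniform. With probability at least $1-M^2/(2G)$ the samples lie in different groups, so their union is unpaired and every NE lies in an uncovered cell. By Lemma~\ref{lem:caps}, at least $q-1$ members of each group cover this cell, and each of them destroys the NE.
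\end{rem}

\subsection{Proof of Corollary~\ref{cor:sc}}
The upper bound is \eqref{eq:size}. Let $d=(n+1)N$. For $M=\lfloor d/(2\eps)\rfloor\ge d$, Markov's inequality gives $B_{M,d}(\eps)\ge1/2>\beta$. So $M^*\ge d/(2\eps)$ by Proposition~\ref{prop:tight}(i). The same proposition gives $\beta\ge B_{M^*,d}(\eps)\ge(1-\eps)^{M^*}$, whence $M^*\ge\ln(1/\beta)/(2\eps)$.

If $K<12$, then $\ln K\le d$. If $K\ge12$, use $\mathcal G_A$ with $\ell=\lfloor\log_{12}K\rfloor$, and constrain all further coordinates and agents to zero. Theorem~\ref{thm:lower}(ii) gives $M^*>\ell/(32\eps)$. Averaging these lower bounds proves the claim.\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:tie}}
Let $\Theta\subset(0,1/(2M))$ consist of $L\ge M/\delta$ numbers that are algebraically independent over $\mathbb Q$, and let $\PP$ be uniform. For a multisample with mean $\bar\theta$, define
\[
\hat v=\frac{\bar\theta}{1+2\sum_m(\theta_m-\bar\theta)^2},\qquad
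\hat y_m=\frac1M-2\hat v(\theta_m-\bar\theta)>0,\qquad
\hat z=\big(\hat v,\sqrt{1+\hat v^2}\big).
\]
Then $\hat v=\sum_m\hat y_m\theta_m$. The Lagrange conditions show that $\hat y$ is the unique minimizer of $\|y\|^2+2(\sum_my_m\theta_m)^2$ over probability vectors.

The number $\hat v$ determines the multisample up to order. Indeed, by algebraic independence, equal values give identical rational functions of the $L$ elements of $\Theta$, and the linear part of this function at the origin is $\bar\theta$. The finitely many points $\hat z$ lie on a strictly convex curve. For each of them, choose an affine function $a_{\hat z}$ that is positive at $\hat z$ and negative at the others. Let $q_\theta$ be the sum of $\max\{a_{\hat z},0\}^3$ over those $\hat z$ whose multisample does not contain $\theta$. This function is convex and $C^2$. It vanishes near $\hat z$ if the multisample contains $\theta$, and it is positive at $\hat z$ otherwise.

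Agent 1 chooses $u\in[-2,2]$, with a second coordinate fixed at zero. Agent 2 chooses $(v,w)$ with $\sqrt{1+v^2}\le w\le2$. Put
\[
f_1=-uv,\qquad f_2=uv,\qquad g=\theta u+q_\theta(v,w).
\]
Assumption~\ref{as:fm} holds with $\chi^f=\chi^g=0$. At $\hat x=(0,\hat z)$ all samples are active, and $F(\hat x)+\sum_m\hat y_m\nabla_xg(\hat x,\theta_m)=0$. So $(\hat x,\hat y)$ solves \eqref{eq:VI}, with squared norm $1+2\hat v^2+\|\hat y\|^2<4$.

Any solution of squared norm below $4$ has $|u|<2$, and thus $v=\sum_my_m\theta_m$. Its squared norm is then at least $u^2+1+2(\sum_my_m\theta_m)^2+\|y\|^2$, with equality only if $w=\sqrt{1+v^2}$. Hence $(\hat x,\hat y)$ is the unique solution of least norm.

Now add a scenario $\theta$ outside the multisample. It is the only active one at $\hat x$, so the first agent's cost has slope $\theta-\hat v$ at $u=0$. This slope is nonzero by algebraic independence. Therefore $V(\hat x)\ge1-M/L\ge1-\delta$.\hfill$\blacksquare$

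\section{Case study: Electric vehicle charging control}\label{sec:ev}
In the charging game of \cite{FM}, vehicle $i$ chooses a demand profile over $n$ time slots from the nonempty set
\[
\X_i=\{x_i\in[0,P_i]^n:\mathbf 1^\top x_i\ge E_i\},\qquad E_i\ge0 .
\]
With $\sigma=\sum_ix_i$, the costs are
\[
f_i(x)=x_i^\top(A_0\sigma+b_0),\qquad g(x,\theta)=\tfrac1N\sigma^\top(A_\theta\sigma+b_\theta),
\]
where the matrices are diagonal. Fele and Margellos observed compression sets of size at most $n$ in their simulations, and conjectured a bound based on the support rank. Bounds independent of $N$ were later given for aggregative optimization \cite{PFM22} and noted for games with aggregate constraints \cite{PFM24}. We obtain the observed value $n$, together with the binomial certificate.

\begin{cor}
Let $A_0\succ0$ and $A_\theta\succeq0$. The variational equilibrium $x^*$ is unique, and \eqref{eq:main} holds with $d=n+1$. If also $b_0,b_\theta\ge0$, then \eqref{eq:main} holds with $d=n$, and every multisample has a compression set of size at most $n$.
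\end{cor}
\begin{proof}
The map $F(x)=(A_0x_i+A_0\sigma+b_0)_i$ is strongly monotone and $g$ is convex. So the equilibrium is unique, and Theorem~\ref{thm:main}(c) applies with $r=n$.

Let $b_0,b_\theta\ge0$. Each coordinate of $F(x^*)+\sum_my_m\nabla_xg(x^*,\theta_m)$ is then positive whenever the same coordinate of $x^*$ is positive. If $\mathbf 1^\top x_i^*>E_i$, slightly decreasing a positive coordinate of $x_i^*$ contradicts \eqref{eq:VI}. Hence, for every multisample, $x^*$ is also the unique variational equilibrium of the game with constraints $\mathbf 1^\top x_i=E_i$. In that game $\sigma$ lies in a fixed hyperplane, so $r=n-1$ is admissible. The bound $\kappa(x^*)\le n$ from Section~\ref{sec:proofs}, together with uniqueness, gives the compression set.
\end{proof}

Consider the dimensions used in \cite{FM}, namely $N=20$, $n=24$ and $M=500$. Since $(n+1)N=M$, the \emph{a priori} certificate given there is $V\le1$. With nonnegative prices, $B_{500,24}(0.11)<10^{-6}$ certifies $V\le0.11$ with confidence $1-10^{-6}$. This holds for the same equilibrium and for any number of vehicles.

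\section{Concluding remarks}\label{sec:end}
Uniqueness of the NE is enough for the exact binomial certificate, and monotonicity is enough once the least-norm equilibrium is selected. For general convex games, the worst-case sample complexity grows with the logarithm of the number of equilibria, whatever the selection rule.

We have not determined the best constant in front of $\ln K$. Nor have we shown that \eqref{eq:main} is exactly attained with $d=(n+1)N$ within the monotone class, since the games in Proposition~\ref{prop:tight}(i) need not be monotone. It also remains to identify which non-monotone games with infinitely many equilibria admit an \emph{a priori} certificate.

\begin{thebibliography}{99}
\bibitem{FM} F.~Fele and K.~Margellos, ``Probably approximately correct Nash equilibrium learning,'' \emph{IEEE Trans. Autom. Control}, vol.~66, no.~9, 2021; arXiv:1903.10387.
\bibitem{PC} D.~Paccagnan and M.~C. Campi, ``The scenario approach meets uncertain game theory and variational inequalities,'' in \emph{Proc. IEEE CDC}, 2019, pp.~6124--6129; arXiv:1903.06762.
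\bibitem{FMG} F.~Fabiani, K.~Margellos, and P.~J. Goulart, ``Probabilistic feasibility guarantees for solution sets to uncertain variational inequalities,'' arXiv:2005.09420, 2020.
\bibitem{PFM24} G.~Pantazis, F.~Fele, and K.~Margellos, ``A priori data-driven robustness guarantees on strategic deviations from generalised Nash equilibria,'' arXiv:2304.05308, 2023.
\bibitem{CG08} M.~C. Campi and S.~Garatti, ``The exact feasibility of randomized solutions of uncertain convex programs,'' \emph{SIAM J. Optim.}, vol.~19, no.~3, pp.~1211--1230, 2008.
\bibitem{Cal10} G.~C. Calafiore, ``Random convex programs,'' \emph{SIAM J. Optim.}, vol.~20, no.~6, pp.~3427--3464, 2010.
\bibitem{Cal26a} G.~C. Calafiore, ``Exact risk-complexity laws for projective boundaries in scenario optimization and distribution-free certification,'' arXiv:2609.01355, 2026.
\bibitem{CG23} M.~C. Campi and S.~Garatti, ``Compression, generalization and learning,'' \emph{J. Mach. Learn. Res.}, vol.~24, 2023.
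\bibitem{GC25} S.~Garatti and M.~C. Campi, ``Non-convex scenario optimization,'' \emph{Math. Program.}, vol.~209, 2025.
\bibitem{Berger} G.~O. Berger, ``Improved compression-based PAC bounds for general scenario decision making,'' arXiv:2501.08884, 2025.
\bibitem{Cal26b} G.~C. Calafiore, ``Foundations and limits of risk guarantees for scenario decisions,'' arXiv:2612.34351, 2026.
\bibitem{SFM} G.~Schildbach, L.~Fagiano, and M.~Morari, ``Randomized solutions to convex programs with multiple chance constraints,'' \emph{SIAM J. Optim.}, vol.~23, no.~4, pp.~2479--2501, 2013.
\bibitem{PFM22} G.~Pantazis, F.~Fele, and K.~Margellos, ``On the probabilistic feasibility of solutions in multi-agent optimization problems under uncertainty,'' arXiv:2009.02706, 2020.
\bibitem{Clarkson} K.~L. Clarkson, ``A bound on local minima of arrangements that generalizes the upper bound theorem,'' \emph{Discrete Comput. Geom.}, vol.~10, 1993.
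\bibitem{GW} B.~G\"artner and E.~Welzl, ``A simple sampling lemma: Analysis and applications in geometric optimization,'' \emph{Discrete Comput. Geom.}, vol.~25, 2001.
\bibitem{BG} Y.~Brise and B.~G\"artner, ``Clarkson's algorithm for violator spaces,'' arXiv:0906.4706, 2009.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor, ``Applications of random sampling in computational geometry, II,'' \emph{Discrete Comput. Geom.}, vol.~4, 1989.
\bibitem{MS} J.~Matou\v{s}ek and P.~\v{S}kovro\v{n}, ``Removing degeneracy may require a large dimension increase,'' \emph{Theory of Computing}, vol.~3, 2007.
\bibitem{Rosen} J.~B. Rosen, ``Existence and uniqueness of equilibrium points for concave $n$-person games,'' \emph{Econometrica}, vol.~33, no.~3, pp.~520--534, 1965.
\bibitem{FP} F.~Facchinei and J.-S. Pang, \emph{Finite-Dimensional Variational Inequalities and Complementarity Problems}. Springer, 2003.
\bibitem{GCC} S.~Garatti, M.~C. Campi, and A.~Car\`e, ``On a class of interval predictor models with universal reliability,'' \emph{Automatica}, vol.~110, 2019.
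\bibitem{Cheney} E.~W. Cheney, \emph{Introduction to Approximation Theory}. McGraw-Hill, 1966.
\bibitem{EHKV} A.~Ehrenfeucht, D.~Haussler, M.~Kearns, and L.~Valiant, ``A general lower bound on the number of examples needed for learning,'' \emph{Inform. Comput.}, vol.~82, no.~3, pp.~247--261, 1989.
\end{thebibliography}
\end{document}
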